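\documentclass[12pt]{article}

\usepackage[top=1in,bottom=1.2in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[itemize]{itemsep=3pt,parsep=0pt,topsep=3pt,partopsep=0pt}
\setlist[enumerate]{itemsep=3pt,parsep=0pt,topsep=3pt,partopsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}

\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\title{Bounded diameter covering of $3$-colored complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

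\begin{document}
\maketitle

\begin{abstract}
DeBiasio, Gy\'arf\'as, and S\'ark\"ozy~\cite{DGS} showed that two monochromatic subgraphs of diameter at most three suffice to cover any $2$-colored complete bipartite graph. For three colors and four subgraphs, the optimal diameter was known to lie between three and six. We prove that it is exactly \emph{four}. We also show that diameter five suffices for every number of colors for which the Gy\'arf\'as--Lehel conjecture holds, and we answer a question of~\cite{DGS} on double stars.
\end{abstract}

\section{Introduction}

All graphs are finite, and $K[A,B]$ is the complete bipartite graph with nonempty partite classes $A$ and $B$. In an $r$-colored graph $G$ the edges have colors from $[r]$. The edges of color $i$ form the graph $G_i$, and $N_i(v)$ is the neighborhood of $v$ in $G_i$. Subgraphs \emph{cover} $G$ if every vertex of $G$ belongs to one of them. The diameter of a subgraph is always measured inside that subgraph. A \emph{double star} is a tree of diameter at most three. If the edge $ab$ has color $i$, then the double star with \emph{base edge} $ab$ consists of all edges of color $i$ that meet $a$ or $b$.

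Our starting point is a conjecture of Gy\'arf\'as and Lehel (see~\cite{GY,CFGLT}), the bipartite relative of the Henderson--Ryser conjecture.

\begin{conjecture}\label{conj:GL}
For $r\ge2$, every $r$-colored complete bipartite graph can be covered by at most $2r-2$ monochromatic components.
\end{conjecture}

Some colorings require $2r-2$ components, and Chen, Fujita, Gy\'arf\'as, Lehel, and T\'oth~\cite{CFGLT} verified the conjecture for $r\le5$.

The study of covers by subgraphs of bounded diameter was initiated by Mili\'cevi\'c~\cite{MI}; see~\cite{DGHS,DKMS,EMMP,GS,P} for later work. Let $f(r)$ be the least $d$ such that every $r$-colored complete bipartite graph can be covered by at most $2r-2$ monochromatic subgraphs of diameter at most $d$, and put $f(r)=\infty$ if there is no such $d$. DeBiasio, Kamel, McCourt, and Sheats~\cite{DKMS} conjectured that $f$ is bounded, and obtained $3\le f(2)\le4$ and $3\le f(3)\le6$. DeBiasio, Gy\'arf\'as, and S\'ark\"ozy~\cite{DGS} recently proved that $f(2)=3$. We determine the next value.

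\begin{theorem}\label{thm:main}
Every $3$-colored complete bipartite graph can be covered by at most four monochromatic trees of diameter at most $4$. There is a $3$-colored complete bipartite graph that cannot be covered by four monochromatic subgraphs of diameter at most $3$. Thus $f(3)=4$.
\end{theorem}

In particular, the diameter three theorem of~\cite{DGS} does not extend to three colors. The upper bound has a short proof. Most of the paper concerns the lower bound, which combines a sparse random graph with the Borsuk--Ulam theorem.

As noted in~\cite{DGS}, the finiteness of $f(r)$ was known only for $r\le 3$. Pokrovskiy~\cite{P} proved that each case of the Henderson--Ryser conjecture implies its bounded-diameter version, with a bound that grows rapidly with $r$. In the bipartite setting an absolute constant suffices. This follows simply by keeping track of distances in a reduction from~\cite[Section~2]{CFGLT}.

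\begin{proposition}\label{prop:five}
If an $r$-colored complete bipartite graph, $r\ge2$, can be covered by at most $2r-2$ monochromatic components, then it can be covered by at most $2r-2$ monochromatic trees of diameter at most $5$.
\end{proposition}

\begin{corollary}
For each $r\ge2$, Conjecture~\ref{conj:GL} holds for $r$ if and only if $f(r)\le5$. In particular, $f(4)\le5$ and $f(5)\le5$.
\end{corollary}

For two colors, it was asked in~\cite{DGS} whether one of the two covering subgraphs can always be a double star. The answer is negative.

\begin{theorem}\label{thm:doublestar}
There is a $2$-colored complete bipartite graph that cannot be covered by a monochromatic double star and a monochromatic subgraph of diameter at most $3$.
\end{theorem}

Both of our constructions use the diameter condition only in the following form (compare~\cite{DGS}).

\begin{observation}\label{obs}
Let $H$ be a bipartite graph of diameter at most $3$ with at least one edge. Then any two vertices in the same partite class, distinct or not, have a common neighbor in $H$.
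\end{observation}

\begin{proof}
No vertex is isolated, and distances within a partite class are even.
\end{proof}

We do not determine $f(4)$ or $f(5)$, and our lower bound is proved only for three colors. This leaves the following question.

\begin{question}
Is it true that $f(4)=f(5)=4$?
\end{question}

\section{An example with two colors}\label{sec:two}

In this section we prove Theorem~\ref{thm:doublestar}. The later sections do not depend on it.

\begin{example}\label{ex:two}
Let $V$ be a set of $10m$ coordinates, divided into $m$ \emph{blocks}. Each block consists of five \emph{cells}, and each cell consists of two coordinates. A vector in $\{0,1\}^V$ is \emph{constant} on a cell if its value there is $00$ or $11$, and \emph{split} otherwise. A \emph{pattern} on a block is a choice of two of its cells together with a split value for each of them. Thus every block has $40$ patterns.

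For each ordered pair $(t,u)$ of distinct blocks, choose a pattern $P_t(u)$ on $u$ so that the following holds.
\begin{itemize}
\item[$(*)$] For all distinct blocks $u,u'$ and all patterns $P$ on $u$ and $P'$ on $u'$, there is a block $t\notin\{u,u'\}$ with $P_t(u)=P$ and $P_t(u')=P'$.
\end{itemize}
This is possible for large $m$, since a uniformly random choice fails with probability at most $1600m^2(1-1/1600)^{m-2}$.

Let $A$ consist of all $x\in\{0,1\}^V$ such that
\begin{itemize}
\item $x$ is constant on exactly one cell of each block;
\item $x$ has value $11$ on at most one cell;
\item if $x$ has value $11$ on a cell of block $t$, then $x$ agrees with $P_t(u)$ for every $u\ne t$.
\end{itemize}
Let $B=V\times\{0,1\}$. Color the edge between $x\in A$ and $(j,\varepsilon)\in B$ red if $x_j=\varepsilon$, and blue otherwise.
\end{example}

\begin{lemma}\label{lem:two}
In Example~\ref{ex:two}, the following hold for all $a\in A$ and $i\in V$.
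\begin{enumerate}
\item[(i)] There are $x,y\in A$ with $x_i=y_i\ne a_i$ such that no $j\in V$ satisfies $x_j=y_j=a_j$.
\item[(ii)] There is a cell on which $a$ has value $00$ and which has the following property. For every $x\in A$ with value $11$ on this cell, there is $y\in A$ with $y_i\ne a_i$ such that no $j\in V$ satisfies $x_j=y_j\ne a_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $i$ lie in the cell $C$ of block $t$. On $C$, let $x$ be the complement of $a$, and let $y$ be the split value with $y_i\ne a_i$. In each block $u\ne t$, define $x$ on two cells according to $P_t(u)$. Every block still has two cells on which $a$ is split and neither $x$ nor $y$ is defined. Give $y$ the value $00$ on one of them. Give $x$ the value $00$ on the other, unless $x$ already has a constant cell in this block.

All remaining values of $x$ and $y$ will be split. Consider a cell other than $C$. At least one of $x,y$ is still undefined on it. If $a$ is split there, let one of $x,y$ be the complement of $a$. If $a$ is constant there, let $x$ and $y$ be complementary. The resulting vectors belong to $A$ and have the required properties.

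(ii) Let $u$ be the block containing $i$. Choose a block $u'\ne u$ so that $a$ has no value $11$ outside $u$ and $u'$. For $w\in\{u,u'\}$, let $C_w$ be the cell of $w$ on which $a$ is constant and let $D_w$ be another cell of $w$, chosen so that $i\in C_u\cup D_u$. By $(*)$, there is $t\notin\{u,u'\}$ such that, for both $w$, the pattern $P_t(w)$ uses the cells $C_w,D_w$ and agrees with $a$ on $D_w$, and such that $P_t(u)$ agrees with $a$ at $i$. Take the cell of $t$ on which $a$ has value $00$. If $x\in A$ has value $11$ on it, then $x$ agrees with $P_t(u)$ and $P_t(u')$.

To \emph{shift} the block $w$ means to replace the value of $a$ on $D_w$ by $00$ and its value on $C_w$ by the complement of $x$. This changes only coordinates at which $x$ agrees with $a$. We obtain $y$ from $a$ as follows. If $a$ has a value $11$ in $u'$, shift $u'$. Then shift $u$ if $i\in C_u$, and complement the value on $D_u$ if $i\in D_u$. We have $y_i\ne a_i$, and $x$ agrees with $a$ wherever $y$ does not. Each block has exactly one cell on which $y$ is constant. Finally, if $y$ has a value $11$, then it is the value $11$ of $a$, it lies in $u$, and $y=a$ outside $u$. Hence $y\in A$.
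\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doublestar}]
Suppose that a monochromatic double star $H_1$ and a monochromatic subgraph $H_2$ of diameter at most $3$ cover the graph of Example~\ref{ex:two}. Exchanging $(j,0)$ with $(j,1)$ for all $j$ exchanges the colors. So we may assume that $H_1$ is the red double star whose base edge joins some $a\in A$ to $(i,a_i)$. Then $H_2$ contains every $y\in A$ with $y_i\ne a_i$ and every vertex $(j,1-a_j)$. Since $(j,0)$ and $(j,1)$ have no common neighbor in either color,
\[
V(H_2)\cap B=\{(j,1-a_j):j\in V\}.
\]

If $H_2$ is blue, then it contains the vertices $x,y$ of Lemma~\ref{lem:two}(i), which have no common neighbor in $H_2$. If $H_2$ is red, let $\{j,k\}$ be the cell given by Lemma~\ref{lem:two}(ii). The vertices $(j,1)$ and $(k,1)$ have a common neighbor $x$ in $H_2$, and $x$ has value $11$ on this cell. The corresponding $y$ lies in $H_2$ and has no common neighbor with $x$ there. Both cases contradict Observation~\ref{obs}.
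\end{proof}

\section{Upper bounds}\label{sec:upper}

Every edge $ab$ of an $r$-colored complete bipartite graph gives a cover by $2r-1$ trees: the double star with base edge $ab$, and the stars at $a$ and at $b$ in each of the other colors~\cite{GY}. We call it the \emph{standard cover} at $ab$.

\begin{proof}[Proof of Proposition~\ref{prop:five}]
If every nontrivial monochromatic component is complete bipartite, replace each component in the cover by a spanning double star. Otherwise there is a path $a,b',a',b$ in some color $j$ such that $ab$ does not have color $j$. In the standard cover at $ab$, join the two stars of color $j$ by the edge $b'a'$. This gives a tree of diameter at most $5$ and reduces the number of trees to $2r-2$.
\end{proof}

\begin{proposition}\label{prop:upper}
Every $3$-colored $G=K[A,B]$ can be covered by at most four monochromatic trees of radius at most two.
\end{proposition}

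\begin{proof}
If $N_i(a)=\emptyset$ for some $a\in A$ and $i\in[3]$, then one star can be omitted from the standard cover at any edge $ab$. So assume that all these sets are nonempty. Choose one of minimum size over all $a\in A$ and $i\in[3]$, and name the colors so that it is $N_1(a)$.

For $v\in A$, let $T_i(v)$ be a tree of radius at most two in $G_i$ that contains every vertex within distance two of $v$. It contains $N_i(v)$, and it contains $z\in A$ whenever $N_i(z)\cap N_i(v)\ne\emptyset$. The trees $T_1(a),T_2(a),T_3(a)$ therefore cover everything outside
\[
X=\{x\in A: N_i(x)\cap N_i(a)=\emptyset\text{ for all }i\in[3]\}.
\]
We may assume that there is a vertex $x\in X$ and that $T_1(x)$ does not contain $X$. Thus some $x'\in X$ satisfies $N_1(x)\cap N_1(x')=\emptyset$. Choose $b\in N_1(a)$. The edge $xb$ does not have color $1$, and by symmetry we may assume that it has color $3$.

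For $y\in N_2(a)$, neither $xy$ nor $x'y$ has color $2$, and at most one of them has color $1$. Hence $N_2(a)\subseteq N_3(x)\cup N_3(x')$, and the trees
\[
T_1(a),\quad T_3(a),\quad T_3(x),\quad T_3(x')
\]
cover $B$. If they miss a vertex $z\in A$, then $N_3(z)$ is disjoint from $N_3(a)\cup N_3(x)\cup N_3(x')$. This gives $N_3(z)\subseteq N_1(a)\setminus\{b\}$, contrary to the choice of $N_1(a)$.
\end{proof}

\section{The construction for three colors}\label{sec:construction}

From now on, a \emph{good cover} is a cover by four monochromatic subgraphs of diameter at most $3$. We construct a $3$-colored $G=K[A,B]$ without a good cover.

Here is the idea. As in the extremal example for Conjecture~\ref{conj:GL} (see~\cite[Proposition~1]{CFGLT}), we color by permutations: $A$ is divided into triples, and every vertex of $B$ sends all three colors to every triple. If all such vertices were present in $B$, then every good cover would use some color at least three times. We destroy these covers by leaving certain pairs in $A$ with only a few \emph{exceptional} common neighbors, which cannot be used together. The main task is to show that so restricting $B$ creates no good covers of another kind.

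\subsection{States and units}

A \emph{state} of a triple $(a_1,a_2,a_3)$ is a permutation $\pi$ of $[3]$. It assigns color $\pi(j)$ to $a_j$. We call $a_1$ the \emph{head} of the triple. A state of a set of triples is a choice of a state for each of them. Each vertex $b\in B$ will be a state of $A$, and the edge $ab$ receives the color that $b$ assigns to $a$.

Two states of the same set are \emph{$k$-disjoint} if no vertex receives color $k$ in both. They are \emph{discordant} if they are $k$-disjoint for every $k\in[3]$. For a single triple this means that they are distinct permutations of the same parity. So each $\pi$ has two discordant states, one for each head color other than $\pi(1)$.

A \emph{site} is an ordered pair of triples, and a \emph{unit} is an $8\times8$ array of sites. Let $N$ be large. The set $A$ consists of $6N$ disjoint units: for each ordered pair $(c,d)$ of distinct colors, $N$ of them are designated as \emph{$(c,d)$-units}.

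Consider a $(c,d)$-unit, and let $e$ be the third color. A state of one of its sites is
\begin{itemize}
\item \emph{regular} if one head receives $d$ and the other receives $e$, and \emph{irregular} otherwise;
\item \emph{bad} if both heads receive $d$.
\end{itemize}
For each regular state $\sigma$ there is exactly one regular state $\bar\sigma$ discordant with it.

A state of the unit is \emph{ordinary} if no site is bad and at most one site is irregular. It is \emph{exceptional} in each of the following two cases, and then we give it a \emph{color} and a \emph{side}.
\begin{enumerate}
\item[(E1)] One site is bad and all others are regular. The color is $d$. The side is $0$ if the bad site is in the first four rows of the array, and $1$ otherwise.
\item[(E2)] Exactly two sites are irregular and neither is bad. The color is $c$. The side is $0$ if these two sites are in the same row, and $1$ otherwise.
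\end{enumerate}
Note that the color and the side depend only on the set of irregular sites.

Let $\cE(v,k,j)$ be the set of exceptional states of the unit $v$ with color $k$ and side $j$. For each $(v,k,j)$ we shall fix a \emph{background}, which consists of one ordinary state $g_u(v,k,j)$ for each unit $u\ne v$. The set $B$ has two kinds of vertices.
\begin{itemize}
\item The \emph{ordinary vertices} are all the states of $A$ that are ordinary on every unit.
\item The \emph{exceptional vertices} of $v$ with color $k$ and side $j$ are the states of $A$ that lie in $\cE(v,k,j)$ on $v$ and equal $g_u(v,k,j)$ on each $u\ne v$.
\end{itemize}

\subsection{Choosing the backgrounds}

The next lemma will be applied twice. Loops are allowed in its graphs.

\begin{lemma}\label{lem:walks}
For each site of a unit, suppose that we are given a graph on its states in which discordant states are adjacent and the states that are not bad induce a connected subgraph. Call two states of the unit adjacent if they are adjacent on every site. Then, for all sufficiently large $\ell$, any two ordinary states are joined by a walk of length exactly $\ell$ through ordinary states.
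\end{lemma}

\begin{proof}
The three pairs of even permutations with head colors $(d,e)$, $(e,d)$, $(c,c)$ are pairwise discordant. Hence any two states of a site that are not bad are joined by an even walk avoiding bad states. While one site follows such a walk, every other site can alternate between regular states $\sigma$ and $\bar\sigma$.

We can therefore pass from any ordinary state to any other by an even walk, changing one site at a time. We first make all sites regular, and we treat the irregular site of the target, if there is one, last. The graph on the ordinary states is thus connected and not bipartite, which proves the lemma.
\end{proof}

To choose the backgrounds we use the deletion method of Erd\H{o}s~\cite{E}. Graphs of large girth are a standard way of prescribing homomorphisms; see, for example,~\cite{NZ}.

\begin{lemma}\label{lem:backgrounds}
For large $N$, the backgrounds can be chosen so that the following holds for each $k\in[3]$. If $Y_j$ is a set of at least $N/4$ exceptional vertices with color $k$ and side $j$, for $j=0,1$, then some vertex of $Y_0$ is $k$-disjoint from some vertex of $Y_1$.
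\end{lemma}

\begin{proof}
Different colors have separate backgrounds, so fix $k$. We begin with two facts about a $(c,d)$-unit.

First, Lemma~\ref{lem:walks} applies to $k$-disjointness. Whether two states of a site are $k$-disjoint depends only on the positions of $k$ in the two triples. Every pair of positions in $[3]^2$, except $(1,1)$ when $k=d$, occurs in a state that is not bad. The graph on $[3]^2$ joining pairs that differ in both coordinates is connected, with or without $(1,1)$. So the hypothesis of the lemma holds. Fix an even $\ell$, independent of $N$, for which its conclusion holds in every unit.

Second, every exceptional state of color $k$ is $k$-disjoint from some ordinary state. On a regular site replace $\sigma$ by $\bar\sigma$. In case (E1), give the bad site the discordant state with head colors $(e,e)$. In case (E2) we have $k=c$. On the two irregular sites choose regular states that move the color $c$ in each triple; this is possible because a regular state can place $c$ on either vertex other than the head.

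Let $\cE_j$ be the disjoint union of the sets $\cE(v,k,j)$ over all units $v$. Each unit has $L=6^{128}$ states, so $|\cE_0|+|\cE_1|\le6LN$. Join each element of $\cE_0$ to each element of $\cE_1$ independently with probability $K/N$, where $K$ is a large constant. By Chernoff's bound, two given subsets of $\cE_0$ and $\cE_1$ of size at least $N/4$ span fewer than $KN/32$ edges with probability at most $\exp(-KN/128)$. There are at most $2^{6LN}$ such pairs of subsets, so with high probability each pair spans at least $KN/32$ edges.

Identifying all states of the same unit turns this graph into a multigraph on the $6N$ units. Count loops and pairs of parallel edges as cycles of length one and two. The expected number of cycles of length $i$ in the multigraph is at most $(6L^2K)^i$, which does not depend on $N$. With high probability, then, deleting at most $\sqrt N$ edges destroys all its cycles of length at most $2\ell+3$. We obtain a bipartite graph $\Gamma$ on $\cE_0\cup\cE_1$ such that
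\begin{enumerate}
\item[(a)] any two subsets of $\cE_0$ and $\cE_1$ of size at least $N/4$ span an edge;
\item[(b)] the multigraph on the units has no cycle of length at most $2\ell+3$.
\end{enumerate}

Let $\Gamma'$ be the bipartite graph obtained from $\Gamma$ by identifying each $\cE(v,k,j)$ to one \emph{node} $(v,j)$. Fix a unit $u$, and let $\Gamma_u$ be $\Gamma'$ without the nodes $(u,0)$ and $(u,1)$. We define $g_u(v,k,j)$ for the nodes $(v,j)$ of $\Gamma_u$.

Every edge of $\Gamma$ with one end $\xi$ in the unit $u$ has its other end in a node of $\Gamma_u$, which we call the \emph{root} of this edge. By (b), the roots of distinct edges are at distance at least $2\ell+2$ in $\Gamma_u$. Fix two $k$-disjoint ordinary states $\sigma_0,\sigma_1$ of $u$. For an edge as above whose root is on side $j$, choose ordinary states $\tau_0,\dots,\tau_\ell$ of $u$ such that $\tau_\ell=\sigma_j$ and consecutive terms of
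\[
\xi,\tau_0,\tau_1,\dots,\tau_\ell
\]
are $k$-disjoint. Assign $\tau_i$ to the nodes at distance $i\le\ell$ from this root. Assign $\sigma_{j'}$ to every node on side $j'$ that is farther than $\ell$ from all roots. Since $\Gamma_u$ is bipartite and $\ell$ is even, adjacent nodes receive $k$-disjoint states. This defines $g_u$.

Now let $\xi\xi'$ be an edge of $\Gamma$, with ends in the units $v$ and $v'$. By (b), $v\ne v'$. The two corresponding exceptional vertices are $k$-disjoint on $v$ and on $v'$ by the choice of $\tau_0$. They are $k$-disjoint on every other unit $u$ because their nodes are adjacent in $\Gamma_u$. The lemma follows from (a).
\end{proof}

Fix $N$ and backgrounds as in Lemma~\ref{lem:backgrounds}. This completes the definition of $G$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In a good cover $(H_1,H_2,H_3,H_4)$ we may assume that each $H_i$ has an edge, so that it has a color $c_i$ and Observation~\ref{obs} applies. The cover is of \emph{Type I} if at least three of the $c_i$ are equal, and of \emph{Type II} otherwise. We exclude the two types separately.

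\subsection{Type I covers}

\begin{proposition}\label{prop:typeI}
The graph $G$ has no good cover of Type I.
\end{proposition}

\begin{proof}
Suppose that $c_1=c_2=c_3=c$, and choose $d\ne c$ so that $c_4\in\{c,d\}$. We claim that for every $(c,d)$-unit $v$, some $H_i$ contains exceptional vertices of $v$ with color $c_i$ from both sides. Suppose that this fails for $v$.

Let $H_i$ have color $c$, and let $s,t$ be distinct sites of $v$ that each have a head in $H_i$. These heads have a common neighbor in $H_i$, which is irregular on both $s$ and $t$. It must be an exceptional vertex of $v$ of the kind (E2), with irregular sites $s,t$. All such pairs $s,t$ give the same side. So the sites with a head in $H_i$ all lie in one row or all lie in different rows, and there are at most eight of them.

It follows that at least $64-24=40$ sites have both heads in $H_4$. In particular $c_4\ne c$, so $c_4=d$. For each of these sites, a common neighbor of its heads in $H_4$ is an exceptional vertex of $v$ of the kind (E1) that is bad on this site. Each side accounts for only $32$ sites, so both sides occur. This proves the claim.

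The same index $i$ works for at least $N/4$ of the $(c,d)$-units. By Lemma~\ref{lem:backgrounds}, $H_i$ contains two $c_i$-disjoint vertices of $B$, contrary to Observation~\ref{obs}.
\end{proof}

\subsection{A lemma on the cube}

A Type II cover will give a proper $4$-coloring of an auxiliary graph. We study this coloring through the neighborhood complex of Lov\'asz~\cite{L}. Degrees of equivariant maps have also been applied to $4$-colorings of graph products in~\cite{AFOTW}. We need the Borsuk--Ulam theorem in the following form~\cite[Proposition~5.3.2]{MA}: if $X$ is a $2$-connected space with a free involution $z\mapsto-z$, then there is no continuous map $\Psi:X\to\mathbb R^3\setminus\{0\}$ with $\Psi(-z)=-\Psi(z)$ for all $z$.

Let $M_n$ be the graph whose vertices are the words in $\{+,-,p,q\}^n$ with at most one entry in $\{p,q\}$, two words being adjacent if they differ in every coordinate. We identify the words in $\{+,-\}^n$ with the corners of the cube $Q=[-1,1]^n$. The \emph{directions} of a face of $Q$ are the coordinates that vary on it. For an edge $E$ of $Q$, let $E^p$ be the word that has $p$ in the direction of $E$ and agrees with $E$ elsewhere. Define $E^q$ similarly.

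Let $\cN$ be the simplicial complex of all sets of vertices of $M_n$ that have a common neighbor. It contains the following $2$-spheres.
\begin{itemize}
\item For an edge $E=vv'$ of $Q$, let $S(E)$ be the boundary of the tetrahedron on $v,v',E^p,E^q$. Any three of these words have a common neighbor: it has the fourth letter in the direction of $E$ and agrees with $-E$ elsewhere.
\item For a $2$-face $F$, let $S(F)$ be the boundary of the tetrahedron on the four words $E^p$ with $E\subset F$. Any three edges of $F$ form a path, and if $E$ is its middle edge, then $(-E)^q$ is a common neighbor of the three words.
\item For a $3$-face $C$, let $S(C)$ be the boundary of the cuboctahedron on the twelve words $E^p$ with $E\subset C$, where each of the six squares is cut by a diagonal. The triangle at a corner $v$ has the common neighbor $-v$, and the other triangles belong to the spheres $S(F)$. This sphere depends on the choice of diagonals.
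\end{itemize}

Let $\Delta\subset\mathbb R^3$ be a regular tetrahedron centered at the origin, with vertices labeled by $[4]$. A proper coloring $\kappa:V(M_n)\to[4]$ omits a color on each simplex of $\cN$, so it extends linearly to a map $\kappa:\cN\to\partial\Delta$. By the \emph{degree} of one of the spheres above we mean the degree of the restriction of $\kappa$ to it. This is defined up to sign.

\begin{lemma}\label{lem:cube}
Let $n\ge4$, and let $\kappa$ be a proper $4$-coloring of $M_n$. Then some $S(E)$ or $S(F)$ has nonzero degree, or there is a $3$-face $C$ such that $S(C)$ has nonzero degree for every choice of diagonals.
\end{lemma}

\begin{proof}
Suppose not. Changing one diagonal changes the homology class of $S(C)$ by that of some $S(F)$. So all the spheres have degree zero, for all choices of diagonals. Let $U$ be the union of the spheres $S(E)$. Two of them share at most one vertex, so their classes generate $H_2(U)$. Hence $\kappa_*$ vanishes on the image of $H_2(U)$ in $H_2(\cN)$.

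Regard the points of $\cN$ as probability distributions on words. Let $Z\subset\cN\times\cN$ consist of the pairs of distributions whose supports are completely joined in $M_n$. Write $Q^{(i)}$ for the $i$-skeleton of $Q$.

\medskip
\noindent\emph{Step 1: a map $\alpha:Q^{(2)}\to\cN$ with $(\alpha(z),\alpha(-z))\in Z$ for all $z$.}
For an edge $E$, put $Z(E)=Z\cap(S(E)\times S(-E))$. This is the space of pairs of distributions on four letters with disjoint supports. Taking the difference of the two distributions identifies it with a norm sphere in a $3$-dimensional vector space, so it is simply connected. Choose paths $\gamma_E:E\to Z(E)$ with $\gamma_E(v)=(v,-v)$ at both ends $v$ of $E$, in such a way that $\gamma_{-E}(-z)$ is $\gamma_E(z)$ with its two components exchanged.

Define two paths $\lambda,\mu$ of distributions on letters, with parameter $x\in[-1,1]$. The path $\lambda$ equals $-$ at $x=-1$, equals $p$ for $|x|\le1/2$, and equals $+$ at $x=1$. The path $\mu$ equals $-$ for $x\le-1/2$ and equals $+$ for $x\ge1/2$. Both are linear on the remaining intervals. For every $x$, the supports of $\lambda(x)$ and $\mu(-x)$ are disjoint.

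Let $F$ be a $2$-face with directions $s,t$. For $z\in F$, let $a_{F,s}(z)\in\cN$ be the product distribution with $\lambda(z_s)$ in coordinate $s$, with $\mu(z_t)$ in coordinate $t$, and with the signs of $F$ elsewhere. Then
\[
z\longmapsto\bigl(a_{F,s}(z),\,a_{-F,t}(-z)\bigr)
\]
maps $F$ into $Z$. On each edge $E$ of $F$ it is a path in $Z(E)$ with the same ends as $\gamma_E$. Along each of the four edges, attach a homotopy in $Z(E)$ between these two paths that fixes their ends. This gives a map $F\to Z$ that equals $\gamma_E$ on every edge $E\subset F$.

Do this for one face from each pair $\{F,-F\}$, and define $(\alpha(z),\alpha(-z))$ to be the resulting map. The symmetry of the paths $\gamma_E$ makes $\alpha$ well defined. Moreover, every $2$-face $F$ has a direction $s$ such that $\alpha|_F$ and $a_{F,s}$ are homotopic as maps of pairs $(F,\partial F)\to(\cN,U)$.

\medskip
\noindent\emph{Step 2: $\kappa\alpha$ has degree zero on the boundary of each $3$-face $C$.}
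Let $F$ and $s$ be as in the last sentence. The midpoints of the edges of $F$ divide it into four corner triangles and a central square. Cut this square along $z_s=0$. Let $\beta:F\to\cN$ be the simplicial map that sends each corner to itself and the midpoint of each edge $E$ to $E^p$. These maps fit together to give $\beta:Q^{(2)}\to\cN$.

Let $E$ be the edge $z_s=1$ of $F$. On the half $z_s\ge0$, both $\beta$ and $a_{F,s}$ use only the two ends of $E$ and the words $D^p$ for the three edges $D$ of $F$ that meet $E$. These five words have the common neighbor $(-E)^q$, so they span a simplex of $\cN$. The other half of $F$ is symmetric. On each edge $D=vv'$ of $F$, both maps take values in the triangle $\{v,v',D^p\}$ of $U$. Thus the linear homotopy between $\beta|_F$ and $a_{F,s}$ is a homotopy of maps of pairs.

Consequently $\alpha_*[\partial C]$ and $\beta_*[\partial C]$ have the same image in $H_2(\cN,U)$. They differ by a class coming from $H_2(U)$, so $\kappa\alpha$ and $\kappa\beta$ have the same degree on $\partial C$. Each corner $v$ of $C$, together with the three words $E^p$ with $v\in E\subset C$, spans a simplex of $\cN$. Hence $\beta_*[\partial C]$ is the class of $S(C)$ for some choice of diagonals, and the degree is zero.

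\medskip
\noindent\emph{Step 3: an odd map.}
For $z\in Q^{(2)}$, the points $\kappa\alpha(z)$ and $\kappa\alpha(-z)$ lie in disjoint faces of $\Delta$. In a linear relation among the vertices of $\Delta$ all coefficients are equal. Therefore
\[
\kappa\alpha(z)-\theta\,\kappa\alpha(-z)\ne0\qquad\text{for }0\le\theta\le1.
\]
So $\Psi(z)=\kappa\alpha(z)-\kappa\alpha(-z)$ is an odd map $Q^{(2)}\to\mathbb R^3\setminus\{0\}$ homotopic to $\kappa\alpha$. By Step 2 it extends over each $3$-face. Extend it over one face from each pair $\{C,-C\}$, and over the other by symmetry. We obtain an odd map $Q^{(3)}\to\mathbb R^3\setminus\{0\}$. But $Q^{(3)}$ is $2$-connected, being the $3$-skeleton of a contractible complex, and its involution is free since $n\ge4$. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\subsection{Type II covers}

\begin{proposition}\label{prop:typeII}
The graph $G$ has no good cover of Type II.
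\end{proposition}

\begin{proof}
Suppose that $(H_1,H_2,H_3,H_4)$ is such a cover.

\medskip
\noindent\emph{An auxiliary graph.}
Given a triple $(a_1,a_2,a_3)$, mark the entry $(j,c_i)$ of a $3\times3$ array whenever $a_j\in V(H_i)$. No two vertices of a triple have a common neighbor in any color, so each $H_i$ contains at most one of them. Thus at most four entries are marked, and every row has a marked entry. It follows that no whole row and no $2\times2$ subarray is marked. No whole column is marked either, since the cover is of Type II. By Hall's theorem the triple has a state that uses no marked entry. Fix one such state for each triple, and call it the \emph{free} state.

Call two states of a triple \emph{adjacent} if they are discordant or at least one of them is free. In particular, the free state is adjacent to itself. Two states of a set of triples are adjacent if they are adjacent on every triple.

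For each $b\in B$ choose $\kappa(b)\in[4]$ with $b\in V(H_{\kappa(b)})$. We claim that
\begin{equation}\label{eq:proper}
\kappa(b)\ne\kappa(b')\quad\text{whenever $b,b'\in B$ are adjacent.}
\end{equation}
Indeed, let $b,b'\in V(H_i)$, possibly with $b=b'$. They have a common neighbor $a$ in $H_i$, and both assign color $c_i$ to $a$. On the triple containing $a$, their states are therefore not discordant, and neither is free.

\medskip
\noindent\emph{The graph on a site.}
Consider a site of a $(c,d)$-unit, with third color $e$. Let $o=(\varphi,\varphi')$ be the pair of its free states. Then $o$ is adjacent to every state of the site. We show that the hypothesis of Lemma~\ref{lem:walks} holds, and that the site has pairwise adjacent states $+,-,p,q$, not necessarily distinct, such that $+,-$ are regular and $p,q$ are not bad.

If $o$ is not bad, then connectivity is clear. Take $p=q=o$, and let $+,-$ be two discordant regular states.

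If $o$ is bad, then $\varphi(1)=\varphi'(1)=d$. Each state $(\varphi,\rho)$ with $\rho(1)\ne d$ is adjacent to each state $(\rho',\varphi')$ with $\rho'(1)\ne d$. Any state $(\pi,\pi')$ is adjacent to one of the former, since some $\rho$ discordant with $\pi'$ has $\rho(1)\ne d$. This gives connectivity. Let $\rho_e,\rho_c$ be the even permutations with head colors $e,c$, and take
\[
+=(\varphi,\rho_e),\qquad -=(\rho_e,\varphi'),\qquad p=(\varphi,\rho_c),\qquad q=(\rho_c,\varphi').
\]

\medskip
\noindent\emph{Covering each sphere by two neighborhoods.}
Let $n=384N$ be the number of sites. A word in $\{+,-,p,q,o\}^n$ now represents a state of $A$. The vertices of $M_n$ represent ordinary vertices of $B$, and adjacent words represent adjacent states. By \eqref{eq:proper}, $\kappa$ gives a proper $4$-coloring of $M_n$. We shall contradict Lemma~\ref{lem:cube}.

For each of the spheres $S$ we specify a set $I$ of one or two sites and two words $w,w'$, so that every triangle of $S$ has $w$ or $w'$ as a common neighbor.
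\begin{itemize}
\item For $S(E)$, let $I$ consist of the direction of $E$. Let $w=w'$ have $o$ on $I$ and agree with $-E$ elsewhere.
\item For $S(F)$, let $I$ consist of the two directions of $F$. Let $w=w'$ have $q$ on $I$ and agree with $-F$ elsewhere.
\item For $S(C)$, let $I$ consist of two directions of $C$, taken from different units if this is possible, and let $t$ be the third direction. Let $w,w'$ have $q$ on $I$, have $+$ and $-$ respectively at $t$, and agree with $-C$ elsewhere. In each of the four squares that contain two words $E^p$ with $E$ in direction $t$, choose the diagonal joining these words. These diagonals form a cycle that divides $S(C)$ into two discs. All vertices of one disc are adjacent to $w$, and all vertices of the other are adjacent to $w'$.
\end{itemize}

If $I$ meets two units, then $w$ and $w'$ are ordinary vertices of $B$. By \eqref{eq:proper}, every triangle of $S$ omits the color $\kappa(w)$ or the color $\kappa(w')$. The image of $S$ then lies in two of the four facets of $\Delta$, so $S$ has degree zero.

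\medskip
\noindent\emph{Moving to the background.}
In the remaining case, all directions of the face defining $S$ belong to one unit $u$. The vertices of $S$ therefore agree outside $u$. Let $\mathcal G$ be the set of states of the other units that are ordinary on each of them. By Lemma~\ref{lem:walks}, every member of $\mathcal G$ has a neighbor in $\mathcal G$, and any two members are joined by an even walk in $\mathcal G$. For $g\in\mathcal G$ and a vertex $x$ of $S$, put
\[
\kappa_g(x)=\kappa(x|_u,g).
\]
One of these colorings is the restriction of $\kappa$ to $S$.

Suppose that $g,g''\in\mathcal G$, possibly equal, have a common neighbor $g'\in\mathcal G$. Every triangle $T$ of $S$ has a common neighbor $y$ in $M_n$. By \eqref{eq:proper}, the color $\kappa(y|_u,g')$ occurs in neither $\kappa_g(T)$ nor $\kappa_{g''}(T)$. Hence $\kappa_g$ and $\kappa_{g''}$ extend linearly to maps $S\to\partial\Delta$, and the linear homotopy between them stays in $\partial\Delta$. It follows that all the maps $\kappa_g$ have the same degree.

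The states $w|_u$ and $w'|_u$ are either both ordinary, or both exceptional with $I$ as their set of irregular sites. In the latter case they have the same color and side, and so the same background. In either case there is $g'\in\mathcal G$ such that $(w|_u,g')$ and $(w'|_u,g')$ both belong to $B$. Let $g\in\mathcal G$ be a neighbor of $g'$. Under $\kappa_g$, every triangle of $S$ omits the color of one of these two vertices. As before, $\kappa_g$ has degree zero, and so does $S$.

Thus every $S(E)$ and $S(F)$ has degree zero, as does every $S(C)$ for a suitable choice of diagonals. This contradicts Lemma~\ref{lem:cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A tree of radius at most two has diameter at most four, so Proposition~\ref{prop:upper} gives the first assertion and $f(3)\le4$. By Propositions~\ref{prop:typeI} and~\ref{prop:typeII}, the graph constructed in Section~\ref{sec:construction} has no good cover. Hence $f(3)\ge4$.
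\end{proof}

\end{document}
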